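# A short proof of the Tits alternative for two-dimensional Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin proved that every subgroup of a two-dimensional Artin group either contains a non-abelian free group or is virtually free abelian of rank at most 2. We give a short proof by induction on the number of generators. It uses neither the Osajda–Przytycki theorem on CAT(0) 2-complexes nor Martin's analysis of elliptic elements.

## 1. Introduction

Let $S$ be a finite set, with labels $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for $s\ne t$. The Artin group $A$ has generating set $S$. For each finite label it has the relation $sts\cdots=tst\cdots$, with $m_{st}$ letters on each side. Throughout, $A$ is *two-dimensional*, meaning that
$$\frac1{m_{st}}+\frac1{m_{tu}}+\frac1{m_{su}}\le 1\quad\text{for all distinct } s,t,u\in S.$$
A triple is *Euclidean* if its labels are $(3,3,3)$, $(2,3,6)$ or $(2,4,4)$.

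**Theorem** (Martin [M, Theorem A]). *Every subgroup of $A$, finitely generated or not, either contains a non-abelian free group or is virtually free abelian of rank at most 2.*

**Previous work.** The Tits alternative was proved by Osajda and Przytycki [OP1] for a class containing the Artin groups of large type. Martin and Przytycki [MP1] proved it for two-dimensional Artin groups of hyperbolic type. Martin's proof is the only one I know of the full theorem. It uses the action on the Deligne complex and has two substantial parts.

* Subgroups that act freely are handled by the Tits alternative for CAT(0) 2-complexes [OP2]. That paper builds on [OP1] and uses unfoldings of complexes, a rationality analysis and Poincaré recurrence.
* For the other subgroups, one shows that elliptic elements with disjoint fixed sets have powers generating a free group. This uses standard trees, Garside normal forms and the large-scale geometry of vertex links.

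Martin's paper also proves a separate result, Wise's power alternative in hyperbolic type, which we do not treat.

**What is new.** Our proof needs neither part. Let $P$ be the pure Artin group, and suppose that $H\le A$ has no non-abelian free subgroup. The group $P$ retracts onto its intersection with each parabolic subgroup. By induction it follows that *the second derived subgroup $(H\cap P)''$ meets every proper parabolic subgroup trivially*. This removes all elliptic elements. It also removes all axes that bound large flat regions, unless $A$ is a visible amalgam or one of three explicit groups. One Gauss–Bonnet count and ordinary ping-pong then finish the proof.

**Borrowed ideas.** The retraction step is modelled on forgetting strands of pure braids, as in Whittlesey [Wh] and Leininger–Margalit [LM]. Lemma 4 is a version of standard rank-one ping-pong; compare [BF, CS]. Lemma 2 is a variant of Squier's splittings [Sq]. Lemma 1 is not new; compare [HO, MP2]. Flats in the Deligne complex were studied in [MP2]. All the lemmas are proved below.

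## 2. Background

For $T\subseteq S$, let $A_T=\langle T\rangle$. This is the Artin group on $T$ [vdL]. When $T\ne S$, its conjugates are the *proper parabolic subgroups*. If $|T|\le2$, then $A_T$ virtually embeds in the product of $\mathbb Z$ and a free group. Let $W=A/\langle\!\langle s^2:s\in S\rangle\!\rangle$ be the Coxeter group, and let $P=\ker(A\to W)$.

The *Deligne complex* $D$ is the geometric realisation of the poset of cosets $gA_U$, where $U$ is empty, a singleton, or a pair with finite label. The triangle $\{g\}\subset g\langle s\rangle\subset gA_{\{s,t\}}$ is Euclidean, with angle $\pi/2$ at its second vertex and $\pi/(2m_{st})$ at its third. Each edge $\{g\}\subset g\langle s\rangle$ has length 1. The stabiliser of a point of $D$ is trivial or conjugate to some $\langle s\rangle$, except at the vertices $gA_{\{s,t\}}$, where it is conjugate to $A_{\{s,t\}}$.

Besides textbook material, such as basic CAT(0) geometry [BH] and van Kampen's lemma, we use the following facts.

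* **(F1)** $D$ is a complete CAT(0) space, so its links are metric graphs of girth at least $2\pi$. The group $A$ has cohomological dimension at most 2, so it is torsion-free [CD].
* **(F2)** For a piecewise Euclidean CAT(0) complex with finitely many shapes of cells, each cellular isometry fixes a point or has an axis, and the set of translation lengths is discrete [B].
* **(F3)** In any Artin group, for each $T\subseteq S$ there is a homomorphism $r_T:P\to P\cap A_T$ that is the identity on $P\cap A_T$ ([GP, Theorem 2.2]; see also [BP, Proposition 2.3]).
* **(F4)** A solvable group of cohomological dimension at most 2 is a subgroup of $\mathbb Q$ or a Baumslag–Solitar group $BS(1,n)$ with $n\neq0$ [G].

Call a group *small* if it has no non-abelian free subgroup. Subgroups and quotients of small groups are small.

* **(F5)** Small subgroups of $GL_n(\mathbb R)$, and hence of $W$, are virtually solvable [T].
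* **(F6)** A small group acting on a tree has a subgroup of index at most 2 that fixes a vertex or an end [PV].

**Lemma 1.** *A virtually solvable subgroup of $A$ is trivial, $\mathbb Z$, $\mathbb Z^2$ or the Klein bottle group. In particular, it is metabelian.*

*Proof.* Suppose that $Q\le A$ is isomorphic to a non-cyclic subgroup of $\mathbb Q$, and let $1\ne g\in Q$. Then $g$ has roots of arbitrarily large order. So its exponent sum is zero, and by (F2) it fixes a point of $D$.

Having exponent sum zero, $g$ lies in no conjugate of any $\langle s\rangle$. Its fixed set is convex, and is therefore a single vertex. The abelian group $Q$ fixes this vertex, so it embeds in some $A_{\{s,t\}}$. But abelian subgroups of $A_{\{s,t\}}$ are finitely generated. Hence no such $Q$ exists.

Since $BS(1,n)$ contains $\mathbb Z[1/n]$, facts (F1) and (F4) now show that a virtually solvable subgroup is virtually $\mathbb Z^k$ with $k\le2$. The torsion-free groups of this kind are the four listed. ∎

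## 3. The induction

A geodesic line $\gamma$ in a CAT(0) space is *$\delta$-slim* if, for all $p,q\in\gamma$ and every point $x$, each point of $[p,q]$ is within $\delta$ of $[p,x]\cup[x,q]$. It is *slim* if this holds for some $\delta$. The next three lemmas are proved in Sections 4–6, independently of the Theorem.

**Lemma 2.** *If $S$ is a Euclidean triple, then $A\cong F\rtimes B$, where $F$ is free and $B$ is a two-generator Artin group.*

**Lemma 3.** *Suppose that $|S|\ge3$, all labels are finite, and $S$ is not a Euclidean triple. If $h\in A$ lies in no proper parabolic subgroup, then $h$ has a slim axis in $D$.*

**Lemma 4.** *Let $N$ be a small group of isometries of a complete CAT(0) space. If every non-trivial element of $N$ has a slim axis, then $N$ is abelian.*

*Proof of the Theorem.* By Lemma 1, it suffices to show that every small subgroup $H\le A$ is virtually solvable. This is clear if $|S|\le2$. Let $|S|\ge3$. By induction and Lemma 1,
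$$\text{small subgroups of proper parabolic subgroups are metabelian.}\tag{$*$}$$

*Case 1: some $m_{st}=\infty$.* Then
$$A=A_{S\setminus\{s\}}*_{A_{S\setminus\{s,t\}}}A_{S\setminus\{t\}}.$$
By (F6), we may assume that $H$ fixes a vertex or an end of the Bass–Serre tree. If it fixes a vertex, apply $(*)$.

If it fixes an end, the elements of $H$ that fix pointwise some ray towards that end form a normal subgroup $K$ with cyclic quotient. Any finitely many elements of $K$ fix a common vertex. So $K$ is metabelian by $(*)$, and $H$ is solvable.

*Case 2: $S$ is a Euclidean triple.* In the notation of Lemma 2, $H\cap F$ is cyclic and the image of $H$ in $B$ is virtually abelian. So $H$ is virtually solvable.

*Case 3: otherwise.* Let $N=(H\cap P)''$, and suppose that $h\in N$ lies in a proper parabolic subgroup. Since $P$ is normal, we may conjugate $H$ and assume that $h\in A_T$ with $T\ne S$. The group $r_T(H\cap P)$ is small, so it is metabelian by $(*)$. Therefore
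$$h=r_T(h)\in \big(r_T(H\cap P)\big)''=\{1\}.$$
By Lemmas 3 and 4, $N$ is abelian, so $H\cap P$ is solvable. The quotient $H/(H\cap P)\le W$ is virtually solvable by (F5), and hence so is $H$. ∎

## 4. Euclidean triples: proof of Lemma 2

Write $S=\{a,b,c\}$, with $(m_{ab},m_{bc},m_{ac})$ equal to $(3,3,3)$, $(3,6,2)$ or $(4,4,2)$. Put $B=A_{\{a,b\}}$ and $x=ab$, and write $w_i=x^iwx^{-i}$. We rewrite the two relations that involve $c$.

When $m_{ab}=3$, put $y=aba$. Then $B=\langle x,y\mid x^3=y^2\rangle$, with $a=x^{-1}y$, $a^{-1}=yx^{-2}$ and $b=yx^{-1}$.

**(3,3,3).** Replace $c$ by $e=bcx^{-1}$, and add the generator $f=b^{-1}eb$. Then $bc=ex$ and $ca=fx$. The relation $bcb=cbc$ becomes $b(ex)b=(ex)^2$. Since $bxb=x^2$, this says $beb^{-1}=e_0e_1$. The relation $cac=aca$ becomes $faex=afx$, that is, $a^{-1}fa=fe^{-1}$. Together with the definition of $f$, the relations are
$$ye_{-1}y^{-1}=e_0e_1,\qquad yf_{-2}y^{-1}=f_0e_0^{-1},\qquad yf_{-1}y^{-1}=e_0 .$$

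**(3,6,2).** Replace $c$ by $e=ca^{-3}$. One relation says that $a$ commutes with $e$, and gives $a^{-1}(cb)a=ea^2ba=ex^2$. The other says that $b$ commutes with $(cb)^3$. Equivalently, $a^{-1}ba$ commutes with $(ex^2)^3=e_0e_2e_4x^6$.

Now $x^6$ is central in $B$, and $(xy)(a^{-1}ba)(xy)^{-1}=a$. So the second relation says that $a$ commutes with $f=(xy)e_0e_2e_4(xy)^{-1}$. Together with the definition of $f$, the relations are
$$ye_0y^{-1}=e_1,\qquad yf_0y^{-1}=f_1,\qquad y(e_0e_2e_4)y^{-1}=f_{-1}.$$

In both cases, $A$ is the quotient of $B*\langle e,f\rangle$ by three relations of the form $yuy^{-1}=v$. Let $F$ be the free group on symbols $e_i,f_i$ ($i\in\mathbb Z$), and let $\sigma$ be the automorphism that raises indices by 1. By inspection, the six words $u,v$ and their translates by powers of $\sigma^3$ form a basis of $F$. Let $\psi$ permute this basis by
$$\sigma^{3k}u\mapsto\sigma^{3k}v\mapsto\sigma^{3k+3}u .$$
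Then $\psi^2=\sigma^3$, so $x\mapsto\sigma$, $y\mapsto\psi$ defines an action of $B$ on $F$. Since $y^2=x^3$, our three relations imply $ywy^{-1}=\psi(w)$ for every basis element $w$. They therefore present $F\rtimes B$.

**(4,4,2).** Here $B=\langle x,b\mid bx^2=x^2b\rangle$. Replace $c$ by $e=ca^{-1}$. The relations say that $a=xb^{-1}$ commutes with $e$, and that $b$ commutes with $(cb)^2=e_0e_1x^2$. That is,
$$be_{-1}b^{-1}=e_0,\qquad b(e_0e_1)b^{-1}=e_0e_1 .$$
Let $F$ be free on the $e_i$. The rule $e_{2k-1}\mapsto e_{2k}$, $e_{2k}e_{2k+1}\mapsto e_{2k}e_{2k+1}$ takes a basis to a basis and commutes with $\sigma^2$. Letting $b$ act by this automorphism and $x$ by $\sigma$, we again obtain $A\cong F\rtimes B$. ∎

## 5. Slim axes: proof of Lemma 3

Point stabilisers are proper parabolic subgroups. So by (F2), $h$ has an axis $\gamma$, with translation length $\ell>0$. Fix $\rho$ larger than the diameter of every vertex star of $D$.

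### Step 1. The axis bounds no large flat rectangle

**Claim.** *There is no isometrically embedded rectangle $E=[-2\rho,\ell+2\rho]\times[0,2\rho]$ in $D$ whose bottom side lies on $\gamma$.*

Define the *type* of a point of $D$ to be $U$, where $gA_U$ is the largest vertex of the open simplex containing the point. Let $G$ be the graph formed by the edges $\{g\}\subset g\langle s\rangle$. Its complement is the disjoint union of the open stars of the vertices $gA_{\{s,t\}}$. The type is constant on each of these open stars.

Suppose that $E$ exists, and let $E^\circ$ be the open rectangle. At a point $z\in G\cap E^\circ$, the directions of $E$ form a cycle of length $2\pi$ in the link of $z$. There are two possibilities.

* **$z$ is a vertex $\{g\}$.** Its link is the complete graph on $S$, in which the edge $st$ has length $\pi-\pi/m_{st}\geq\pi/2$. No two adjacent edges have label 2, because $A$ is two-dimensional and all labels are finite. So the cycle is a triangle, and its vertices $s,t,u$ form a Euclidean triple. Near $z$, the graph $G\cap E$ is a tripod. Its three sectors have angles less than $\pi$ and types $\{s,t\}$, $\{t,u\}$, $\{s,u\}$.
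* **$z$ has type $\{s\}$.** If $z$ is inside an edge, its link consists of the two directions along $G$, joined by one arc of length $\pi$ for each $t\ne s$. If $z=g\langle s\rangle$, its link is complete bipartite with edges of length $\pi/2$. These join the directions along $G$ to the directions towards the vertices $gA_{\{s,t\}}$, $t\neq s$. In either case, $G\cap E$ is a straight segment near $z$, and its two sides have types $\{s,t\}$ and $\{s,u\}$ with $t\ne u$.

Put $T(z)=\{s,t,u\}$ in both cases. This triple is locally constant on $G\cap E^\circ$. Call the components of $E^\circ\setminus G$ *faces*. They are convex, since all sectors have angle at most $\pi$. Each lies in an open star, so it has diameter less than $\rho$.

Choose $\eta\in(0,\rho)$ so that the segment $J=[-\rho,\ell+\rho]\times\{\eta\}$ avoids the tripod centres and is transverse to $G$. All but countably many $\eta$ will do. Let $z_1,\dots,z_k$ be the successive points of $J\cap G$. By the diameter bound, $[z_1,z_k]$ contains $[0,\ell]\times\{\eta\}$.

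Consider the face crossed between $z_i$ and $z_{i+1}$. Its part above $J$ is a convex polygon whose closure lies in $E^\circ$. The upper boundary of this polygon is a path in $G$ from $z_i$ to $z_{i+1}$. The path has a corner, which must be a tripod centre. Hence all the $T(z_i)$ equal one Euclidean triple $T$, and every point of $[z_1,z_k]$ has type contained in $T$.

The points with type contained in $T$ form a subcomplex $D(T)$. Let $\eta\to0$ along a sequence for which $T$ is constant. Then $D(T)$ contains $[0,\ell]\times\{0\}$, which is a segment of $\gamma$ from some point $p$ to $hp$.

Sending each vertex $gA_U$ of $D(T)$ to the coset $gA_T$ defines a locally constant, equivariant map $D(T)\to A/A_T$. So $h$ fixes the image of $p$, and thus lies in a conjugate of $A_T$. Since $S$ is not a Euclidean triple, $T\ne S$. This contradiction proves the Claim.

### Step 2. Gauss–Bonnet

Consider a geodesic triangle with a side $I\subset\gamma$. We must show that $I$ is uniformly close to the other two sides, so we may assume it is not contained in their union. Geodesics are unique, so any two sides meet in a segment starting at their common vertex. After trimming these overlaps, we may assume that the triangle is a simple closed curve.

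Subdivide $D$ so that this curve is an edge loop, and fill it by a reduced van Kampen diagram $\varphi:\Delta\to D$. Thus $\Delta$ is a triangulated disc, and $\varphi$ is locally injective away from the vertices. Give $\Delta$ the pulled-back path metric. Then $\varphi$ is 1-Lipschitz. We regard $I$ also as a side of $\Delta$, where it is still a geodesic.

Let $\theta(v)$ be the total angle at a vertex $v$ of $\Delta$. The link of $v$ maps to a non-backtracking path of length $\theta(v)$ in the link of $\varphi(v)$.

* At an interior vertex this path is closed, so the *excess* $\theta(v)-2\pi$ is non-negative. In particular, $\Delta$ is CAT(0).
* At a boundary vertex other than the three corners, the path joins the two directions of a geodesic, so the *excess* $\theta(v)-\pi$ is non-negative.

By Gauss–Bonnet, the sum of all the excesses is
$$\sum_{v\text{ a corner}}(\pi-\theta(v))-2\pi\le\pi .$$
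Call $v$ a *cone point* if it has positive excess and lies in the interior of $\Delta$ or in the interior of $I$.

Since $\gamma$ is periodic, cutting the original triangles of $D$ along $\gamma$ produces only finitely many shapes of polygons. At a cone point, $\theta(v)$ is a sum of angles of these polygons and copies of $\pi$. Only finitely many such sums are less than $3\pi$. So each cone point has excess at least some $\varepsilon>0$ that depends only on $\gamma$. Hence **there are at most $\pi/\varepsilon$ cone points.**

Put $R=\ell+4\rho$. Suppose that some $p\in I$ is at distance more than $R$, in $\Delta$, from all cone points and from the other two sides. The $R$-ball about $p$ is then flat, with straight boundary along $I$. As $\Delta$ is CAT(0), this ball is a Euclidean half-disc.

In a graph of girth at least $2\pi$, a non-backtracking path of length $\pi$ has its endpoints at distance $\pi$. So $\varphi$ maps straight segments of the half-disc to local geodesics of $D$, and these are geodesics. Thus $\varphi$ embeds the half-disc isometrically, with its diameter on $\gamma$. This contradicts the Claim.

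Every point of $I$ is therefore within $R$ of a cone point or of the other two sides. The points of $I$ within $R$ of a given cone point lie in an interval of length $2R$. So every point of $I$ is within $\delta=R+2\pi R/\varepsilon$ of the other two sides. This holds in $\Delta$, and hence in $D$. Thus $\gamma$ is $\delta$-slim. ∎

## 6. Ping-pong: proof of Lemma 4

Suppose that $g,h\in N$ do not commute. Choose $\delta$-slim axes $\alpha,\beta,\gamma$ for $g$, $h$, $[g,h]$, parametrised by arc length.

**The axes $\alpha$ and $\beta$ have no common endpoint.** Suppose that $\xi$ is one, and let $b$ be a Busemann function at $\xi$. Both $g$ and $h$ fix $\xi$, so they change $b$ by additive constants. Hence $[g,h]$ preserves $b$.

For any point $x$ and any $t>0$, the point $\gamma(0)$ is within $\delta$ of $[x,\gamma(t)]$ or of $[x,\gamma(-t)]$. So
$$\max_\pm d(x,\gamma(\pm t))\ge d(x,\gamma(0))+t-2\delta .$$
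Letting $x$ tend to $\xi$ along a ray gives $\max_\pm b(\gamma(\pm t))\ge b(\gamma(0))+t-2\delta$. This is false when $t$ is a large multiple of the translation length of $[g,h]$.

**Large powers of $g$ and $h$ generate a free group.** Put $c=d(\alpha(0),\beta(0))$. The axes have no common endpoint and the metric is convex. So there is $L>0$ such that, for all four choices of signs,
$$d(\alpha(\pm L),\beta(\pm L))>4\delta+3c .$$
Let $X_g$ be the set of points whose nearest point on $\alpha$ is $\alpha(t)$ with $|t|>L+\delta$. Define $X_h$ in the same way using $\beta$.

Let $x\in X_g$ project to $\alpha(t)$, say with $t>0$. Projection to $\alpha$ is 1-Lipschitz and sends all of $[x,\alpha(t)]$ to $\alpha(t)$. So $\alpha(L)$ is more than $\delta$ from this segment. By slimness, it is within $\delta$ of a point $p\in[\alpha(0),x]$.

Suppose that also $x\in X_h$. In the same way, one of the points $\beta(\pm L)$ is within $\delta$ of $[\beta(0),x]$. By convexity, it is within $\delta+c$ of a point $q\in[\alpha(0),x]$. The distances from $\alpha(0)$ to $p$ and $q$ differ from $L$ by at most $\delta$ and $\delta+2c$ respectively. So $d(p,q)\le2\delta+2c$, and $d(\alpha(L),\beta(\pm L))\le4\delta+3c$ for that sign. This contradicts the choice of $L$.

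Thus $X_g$ and $X_h$ are disjoint, and both are non-empty. Choose $n$ so that $g^n$ and $h^n$ translate by more than $2(L+\delta)$. Every non-trivial power of $g^n$ maps the complement of $X_g$ into $X_g$, and likewise for $h^n$ and $X_h$. By the ping-pong lemma, $\langle g^n,h^n\rangle$ is free of rank 2. This is impossible because $N$ is small. ∎

## References

[B] M. R. Bridson, On the semisimplicity of polyhedral isometries, *Proc. Amer. Math. Soc.* 127 (1999).

[BF] M. Bestvina and K. Fujiwara, A characterization of higher rank symmetric spaces via bounded cohomology, *Geom. Funct. Anal.* 19 (2009).

[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BP] M. A. Blufstein and L. Paris, Parabolic subgroups inside parabolic subgroups of Artin groups, *Proc. Amer. Math. Soc.* 151 (2023); arXiv:2204.05142.

[CD] R. Charney and M. W. Davis, The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups, *J. Amer. Math. Soc.* 8 (1995).

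[CS] R. Charney and H. Sultan, Contracting boundaries of CAT(0) spaces, *J. Topol.* 8 (2015).

[G] D. Gildenhuys, Classification of soluble groups of cohomological dimension two, *Math. Z.* 166 (1979).

[GP] E. Godelle and L. Paris, $K(\pi,1)$ and word problems for infinite type Artin–Tits groups, and applications to virtual braid groups, *Math. Z.* 272 (2012).

[HO] J. Huang and D. Osajda, Metric systolicity and two-dimensional Artin groups, *Math. Ann.* 374 (2019).

[LM] C. J. Leininger and D. Margalit, Two-generator subgroups of the pure braid group, *Geom. Dedicata* 147 (2010).

[M] A. Martin, The Tits alternative for two-dimensional Artin groups and Wise's power alternative, arXiv:2210.06369.

[MP1] A. Martin and P. Przytycki, Acylindrical actions for two-dimensional Artin groups of hyperbolic type, arXiv:1906.03154.

[MP2] A. Martin and P. Przytycki, Abelian subgroups of two-dimensional Artin groups, arXiv:2007.08288.

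[OP1] D. Osajda and P. Przytycki, Tits alternative for groups acting properly on 2-dimensional recurrent complexes, *Adv. Math.* 391 (2021).

[OP2] D. Osajda and P. Przytycki, Tits alternative for 2-dimensional CAT(0) complexes, *Forum Math. Pi* 10 (2022); arXiv:2110.01845.

[PV] I. Pays and A. Valette, Sous-groupes libres dans les groupes d'automorphismes d'arbres, *Enseign. Math.* 37 (1991).

[Sq] C. C. Squier, On certain 3-generator Artin groups, *Trans. Amer. Math. Soc.* 302 (1987), 117–124.

[T] J. Tits, Free subgroups in linear groups, *J. Algebra* 20 (1972).

[vdL] H. van der Lek, *The homotopy type of complex hyperplane complements*, thesis, Nijmegen, 1983.

[Wh] K. Whittlesey, Normal all pseudo-Anosov subgroups of mapping class groups, *Geom. Topol.* 4 (2000).
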